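\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\Al}{\mathscr{A}}
\newcommand{\Cn}{\mathscr{C}_n}
\newcommand{\Rg}{\mathscr{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\pt}{[\mathrm{pt}]}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{The multiplicative eigenvalue problem, uniformly in the number of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
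Let $K$ be a simply-connected compact simple group of rank $\ell$. We show that the deformed Gromov--Witten invariants with at most $2\ell-1$ insertions give the irredundant inequalities of the multiplicative eigenvalue problem for every number of factors. We also prove a Helly type theorem for this problem, with Helly number $\ell-1$. Both numbers are optimal as functions of the rank.
\end{abstract}

\maketitle

\section{Introduction}

Fix a simply-connected simple complex algebraic group $G$ of rank $\ell$, with center $Z$, a Borel subgroup $B$ and a maximal torus $H\subset B$. Let $K$ be a maximal compact subgroup in which $T=K\cap H$ is a maximal torus. We write $W$ for the Weyl group, $w_o$ for its longest element, $\alpha_1,\dots,\alpha_\ell$ for the simple roots and $x_1,\dots,x_\ell$ for the dual basis of the real span $\fh_{\mathbb R}$ of the coroots. Let $\theta=\sum n_i\alpha_i$ be the highest root, and put $\alpha_0=-\theta$ and $n_0=1$. The fundamental alcove $\Al\subset\fh_{\mathbb R}$ is the simplex with vertices $v_0=0$ and $v_i=x_i/n_i$. For $\mu\in\Al$, let $C(\mu)\subset K$ be the conjugacy class of $e(\mu):=\operatorname{Exp}(2\pi\sqrt{-1}\mu)$. For $n\geq3$, the set
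$$\Cn=\{(\mu_1,\dots,\mu_n)\in\Al^n:\ 1\in C(\mu_1)\cdots C(\mu_n)\}$$
is a convex polytope of dimension $n\ell$ \cite{MW}. A facet of $\Cn$ is called \emph{regular} if it meets the interior of $\Al^n$.

Throughout, $P$ is a standard maximal parabolic subgroup. It determines a fundamental weight $\omega_P$, one of the $x_i$, which we call $x_P$, and Schubert classes $\sigma_u^P$ indexed by the set $W^P$ of shortest coset representatives. Here $\sigma^P_u$ is the class of $\overline{BuP/P}$. Let $\circledast_0$ be the deformed quantum product of Belkale and Kumar \cite{BK2}. For $n\geq1$, let $\Fc_n$ be the set of tuples $(P;u_1,\dots,u_n;d)$ with
$$\langle\sigma^P_{u_1},\dots,\sigma^P_{u_n}\rangle_d^{\circledast_0}=1 .$$

Inequalities for $\Cn$ were found by Biswas \cite{Bi} for $\SL_2$, by Agnihotri--Woodward \cite{AW} and Belkale \cite{B1} for $\SL_N$, and by Teleman--Woodward \cite{TW} for all $G$. The minimal system is given by the main result of \cite{BK2}. Its sufficiency was also proved by Ressayre \cite{R2}.

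\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{BK2}}]\label{BK}
For $n\geq3$, the polytope $\Cn$ is cut out of $\Al^n$ by the inequalities
\begin{equation}\label{ineq}
\sum_{k=1}^n\omega_P(u_k^{-1}\mu_k)\leq d,\qquad (P;u_1,\dots,u_n;d)\in\Fc_n,
\end{equation}
and these correspond bijectively to its regular facets.
\end{theorem}

This theorem calls for a new computation for each $n$, ranging over $|W^P|^n$ tuples. We show that the complexity of a facet is bounded in terms of the rank alone, so that one finite list solves the problem for all $n$.

For $u\in W^P$, define the nonempty set
$$D(u)=\{i\in\{0,\dots,\ell\}:\ \alpha_i(ux_P)>0\}.$$
For a closed face $F$ of $\Al$, let $W_F$ be the finite group generated by the reflections in the walls of $\Al$ containing $F$. We enlarge the conjugacy class $C(\mu)$ to
$$C_F(\mu)=\bigcup\,\{C(\nu):\ \nu\in\Al\cap\operatorname{conv}(W_F\,\mu)\}.$$
Thus $C_{\Al}(\mu)=C(\mu)$. For $K=\operatorname{SU}(2)$ and $F$ a vertex, $C_F(\mu)$ is one of the two balls bounded by the sphere $C(\mu)$. Our first main theorem is the following.

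\begin{theorem}\label{first}
Every member of $\Fc_n$ satisfies
\begin{equation}\label{rank}
\sum_{k=1}^n\bigl(|D(u_k)|-1\bigr)\leq\ell-1 .
\end{equation}
For $n\geq3$ and $\mu\in\Al^n$, the following are equivalent:

(a) $\mu\in\Cn$;

(b) the inequality \eqref{ineq} holds for the members of $\Fc_n$ satisfying \eqref{rank};

(c) $1\in C_{F_1}(\mu_1)\cdots C_{F_n}(\mu_n)$ for all faces $F_1,\dots,F_n$ of $\Al$ with $\sum_k\dim F_k\leq\ell-1$.

\noindent If $G\neq\SL_2,\SL_3$ and $n\geq\ell$, the number $\ell-1$ cannot be lowered in (b) or in (c).
\end{theorem}

In (c), all but at most $\ell-1$ of the faces are vertices, however large $n$ is. On a Grassmannian of $\SL_N$, the element $u$ corresponds to a subset of $\mathbb Z/N$, and $|D(u)|$ is the number of its maximal cyclic intervals. So \eqref{rank} says that $n$ subsets with Gromov--Witten number one have at most $N+n-2$ such intervals altogether.

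Call $u\in W^P$ \emph{central} if $D(u)=\{i\}$ with $n_i=1$. There are exactly $|Z|$ central elements. Their classes, often called Seidel classes, are the translates of the unit class under $Z$. Let $m(G)$ be the supremum, over all $n$, of the number of non-central entries of a member of $\Fc_n$. Let $b_m$ be the number of members of $\Fc_m$ with no central entry. The center acts on $\Al$ by $C(z\cdot\mu)=zC(\mu)$, and we put
$$Z_n=\{(z_1,\dots,z_n)\in Z^n: z_1\cdots z_n=1\}.$$
Our second main theorem is the following.

\begin{theorem}\label{second}
We have $m(G)\leq2\ell-1$. Moreover, the following hold for all $n\geq3$.

(a) A point $\mu\in\Al^n$ lies in $\Cn$ if and only if
$$\sum_{k\leq m}\omega_P(u_k^{-1}\nu_k)+\sum_{k>m}\omega_P(w_o\nu_k)\leq d$$
for all $1\leq m\leq\min(n,2\ell-1)$, all $(P;u_1,\dots,u_m;d)\in\Fc_m$, and all $\nu$ obtained from $\mu$ by a permutation of the factors and an element of $Z_n$.

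(b) The number of regular facets of $\Cn$ is
$$(|Z|-1)\,|Z|^{n-1}+\sum_{m=1}^{m(G)}b_m\binom nm|Z|^{n-m}.$$

(c) We have $m(G)=2\ell-1$ in types $B_\ell$ $(\ell\geq2)$ and $G_2$. For every $G\neq\SL_3$ we have $m(G)\geq\ell-1$, with equality in type $A_\ell$.
\end{theorem}

For instance, in types $G_2$, $F_4$ and $E_8$ the number of regular facets is a polynomial in $n$. For $\SL_N$ with $N\geq4$ it has exact order $N^nn^{N-2}$. The deformation of the product is essential here. Indeed, on $\mathbb P^{2\ell-1}$, viewed as a flag variety of $\operatorname{Sp}_{2\ell}$, there are $(2\ell)^{n-1}$ tuples whose undeformed invariant is one.

The closest earlier results known to us concern three factors in degree zero. Angiuli--Bercovici \cite{AB} relate the number of corners in a Littlewood--Richardson problem with one solution to the numbers of extremal components of the associated measure and its dual. Francone--Ressayre \cite[Corollary 4]{FR} show that the descents of a Levi-movable triple on $G/B$, suitably normalized, add up to $\ell$; compare Proposition \ref{additive}. The indices with the opposite sign, $\alpha_i(u_kx_P)<0$, label the vertices of $\Cn$ constructed by Belkale \cite{B2} and Belkale--Kiers \cite{BKi}. The symmetry under $Z_n$ goes back to \cite{AW,B1}.

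Our proofs start from Theorem \ref{BK} and take place in the compact group. At a general point of a facet, every solution of $g_1\cdots g_n=1$ can be conjugated into a Levi subgroup. We follow such solutions out of the polytope, letting the product move in the center of the Levi subgroup. This is a unitary counterpart of the Levification of the canonical reduction in \cite{BK2}. The new step is to go as far from the facet as possible. A deformation argument shows that we arrive at a face of $\Al^n$ of dimension less than $\ell$. A count of eigenvalue arguments shows that we never reach a wall indexed by $D(u_k)$. The same count limits the number of factors that end at non-central vertices of $\Al$.

We do not determine the exact value of $m(G)$ in types $C_\ell$ $(\ell\geq3)$, $D_\ell$, $E_\ell$ and $F_4$. For the additive problem the corresponding number is exactly $\ell$ in every type (Propositions \ref{additive} and \ref{chain}).

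\section{Notation and preliminaries}

\subsection{Notation}
We number the simple roots as in \cite{Bo}. Let $R\supset R^+$ be the sets of roots and of positive roots, and let $\langle\,,\rangle$ be the invariant form with $\langle\theta,\theta\rangle=2$. Put $a_0=1-\theta$ and $a_i=\alpha_i$ for $i\geq1$. Then $a_i=0$ is the wall of $\Al$ opposite to $v_i$, and the reflection in it is $s_i\mu=\mu-a_i(\mu)\alpha_i^\vee$. We use the notation $e(\xi)$ for all $\xi\in\sqrt{-1}\Lie K$.

Given $P$, let $K_P$ be the centralizer of $x_P$ in $K$. It is connected, its Weyl group is $W_P$, and $\omega_P$ defines a character of it. Put
$$\Psi=\{\alpha\in R:\alpha(x_P)>0\},\qquad \fn_j=\bigoplus_{\alpha(x_P)=j}\fg_{-\alpha}\quad(j\geq1),\qquad \fn=\bigoplus_j\fn_j .$$
Each $\fn_j$ is a unitary representation of $K_P$. We have $\sum_{\alpha\in\Psi}\alpha=c_P\,\omega_P$, where $c_P$ is the degree of the quantum parameter $q$.

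The invariant $\langle\sigma^P_{u_1},\dots,\sigma^P_{u_n}\rangle_d^{\circledast_0}$ is the coefficient of $q^d\pt$ in $\sigma^P_{u_1}\circledast_0\cdots\circledast_0\sigma^P_{u_n}$. So it is symmetric, and it does not change when unit classes are inserted or deleted. Hence it suffices to prove our bounds on the members of $\Fc_n$ for $n\geq3$. Comparing degrees, every member of $\Fc_n$ satisfies
\begin{equation}\label{dim}
\sum_{k=1}^n\#\{\alpha\in\Psi:u_k\alpha\in R^+\}=|\Psi|+c_Pd .
\end{equation}

\subsection{The action of the center}\label{center}
An element $z\in Z$ acts on $\Al$ by an affine map with linear part $w_z\in W$. It permutes the indices $0,\dots,\ell$, with $w_z\alpha_i=\alpha_{z(i)}$, and $Z$ acts simply transitively on $\{i:n_i=1\}$ \cite[Ch.~VI, \S2.3]{Bo}. Let $z\cdot u\in W^P$ represent $w_zuW_P$. Then $D(z\cdot u)=z(D(u))$. Also, $D(u)=\{0\}$ exactly when $ux_P$ is antidominant, that is, when $\sigma_u^P=1$. So the central elements form one free $Z$-orbit.

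The group $Z_n$ preserves $\Cn$ and so permutes its regular facets. It carries \eqref{ineq} to an inequality with left side $\sum_k\omega_P((z_k\cdot u_k)^{-1}\mu_k)$. By Theorem \ref{BK}, it therefore acts on $\Fc_n$ for $n\geq3$. The action keeps $P$ and replaces $u_k$ by $z_k\cdot u_k$; the new degree is determined by \eqref{dim}.

\subsection{Two standard lemmas}
If a unitary operator $U$ has eigenvalues $\exp(2\pi\sqrt{-1}\lambda_j)$ with $0\leq\lambda_j<1$, we call the $\lambda_j$ its \emph{exponents} and put $\age(U)=\sum_j\lambda_j$. We write $\{x\}$ for the fractional part of $x$.

\begin{lemma}\label{age}
We have $\age(UU')\leq\age(U)+\age(U')$. In particular, if $U_1\cdots U_n$ is the scalar $\exp(-2\pi\sqrt{-1}\tau)$ on a space of dimension $N$, and $\tau>0$, then $\sum_k\age(U_k)-(1-\tau)N$ is a non-negative integer.
\end{lemma}

\begin{proof}
Write $U'=\exp(2\pi\sqrt{-1}X)$ with $X$ positive semidefinite of trace $\age(U')$. The analytic unitary family $U\exp(2\pi\sqrt{-1}sX)$ has analytic orthonormal eigenvectors $f_j(s)$ and eigenvalues $\exp(2\pi\sqrt{-1}\lambda_j(s))$, where we take $0\leq\lambda_j(0)<1$. Differentiation gives $\lambda_j'=(Xf_j,f_j)\geq0$. Hence
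$$\age(UU')=\sum_j\{\lambda_j(1)\}\leq\sum_j\lambda_j(1)=\age(U)+\age(U').$$
The last assertion follows from $\{-\tau\}\geq1-\tau$ and by taking determinants.
\end{proof}

\begin{lemma}\label{subm}
Let $M$ be a compact connected Lie group and $g_1,\dots,g_n\in M$. Suppose that every vector of $\Lie M$ fixed by all the $g_k$ is central. Then the map
$$M^n\to[M,M]\,g_1\cdots g_n,\qquad(h_k)\mapsto\prod_kh_kg_kh_k^{-1},$$
is a submersion at the identity.
\end{lemma}

\begin{proof}
After right translation, the image of the differential is
$$\sum_k\Ad(g_1\cdots g_{k-1})(1-\Ad g_k)\Lie M.$$
A vector orthogonal to it is fixed by $g_1$, then by $g_2$, and so on. So it is central.
\end{proof}

\section{Solutions in the Levi subgroup beyond a facet}\label{beyond}

In this section we fix $n\geq3$ and $(P;u_1,\dots,u_n;d)\in\Fc_n$. Define an affine function on $\Al^n$ by
$$t(\mu)=\frac1{\omega_P(x_P)}\Bigl(\sum_k\omega_P(u_k^{-1}\mu_k)-d\Bigr).$$
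By Theorem \ref{BK}, $\Pi=\Cn\cap\{t=0\}$ is a regular facet.

\begin{defi}
A \emph{Levi solution} at $\mu\in\Al^n$ is a tuple $(g_1,\dots,g_n)\in K_P^n$ such that $g_k$ is $K_P$-conjugate to $e(u_k^{-1}\mu_k)$ and
$$g_1\cdots g_n=e(t(\mu)x_P).$$
Let $\Rg\subset\Al^n$ be the compact set of points at which a Levi solution exists.
\end{defi}

\begin{lemma}\label{start}
Every point of $\Pi$ is a limit of points of $\Rg$ with $t>0$.
\end{lemma}

\begin{proof}
Consider the countably many hyperplanes
\begin{equation}\label{walls}
\sum_k\omega_Q(w_k^{-1}\mu_k)=d',
\end{equation}
where $Q$ is a standard maximal parabolic subgroup, $w_k\in W$ and $d'\in\mathbb Z$. Take $\mu\in\Pi$, interior to $\Al^n$, lying on none of them except $\{t=0\}$. Such points are dense in $\Pi$. Choose $g_k\in C(\mu_k)$ with product $1$.

The $g_k$ fix a nonzero vector of $\Lie K$. Otherwise Lemma \ref{subm} and the implicit function theorem would make $\mu$ an interior point of $\Cn$. Conjugating this vector into the dominant chamber, we may assume that all the $g_k$ lie in some $K_Q$. Then $g_k$ is $K_Q$-conjugate to $e(w_k^{-1}\mu_k)$ for some $w_k\in W$. Applying the character $\omega_Q$ gives an equation \eqref{walls}.

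By the choice of $\mu$, there is a real $c\neq0$ with $w_kx_Q=c\,u_kx_P$ for all $k$. Put $w=u_1^{-1}w_1$. Then $wx_Q=cx_P$, and so $w_kw^{-1}\in u_kW_P$ for all $k$. Thus conjugation by a representative of $w$ turns $(g_k)$ into a Levi solution at $\mu$.

Finally, for small $\epsilon>0$, replace $\mu_1$ by $\mu_1+\epsilon u_1x_P$ and $g_1$ by $e(\epsilon x_P)g_1$. This gives a Levi solution with $t=\epsilon$.
\end{proof}

Given a Levi solution and a unitary representation $Y$ of the group generated by the $g_k$, write $\Age(Y)=\sum_k\age(g_k|Y)$. A subspace of a representation is \emph{stable} if every $g_k$ preserves it.

\begin{proposition}\label{balance}
Let $(g_k)$ be a Levi solution at $\mu$, and suppose that $t=t(\mu)>0$. Then:

(a) $a_i(\mu_k)>0$ for all $k$ and all $i\in D(u_k)$;

(b) $\Age(Y)=(1-jt)\dim Y$ for every stable subspace $Y\subset\fn_j$.
\end{proposition}

\begin{proof}
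For $\alpha\in\Psi$, put
$$\lambda_k(\alpha)=\begin{cases}1-(u_k\alpha)(\mu_k)&\text{if }u_k\alpha\in R^+,\\ -(u_k\alpha)(\mu_k)&\text{otherwise.}\end{cases}$$
These numbers lie in $[0,1]$, and their fractional parts are the exponents of $g_k$ on $\fn$. By \eqref{dim},
\begin{equation}\label{upper}
\Age(\fn)\leq\sum_{k,\alpha}\lambda_k(\alpha)=|\Psi|+c_Pd-c_P\sum_k\omega_P(u_k^{-1}\mu_k)=\sum_j(1-jt)\dim\fn_j .
\end{equation}
Equality holds if and only if no $\lambda_k(\alpha)$ is equal to $1$.

On the other hand, $g_1\cdots g_n$ acts on $\fn_j$ by $\exp(-2\pi\sqrt{-1}jt)$. Since $t>0$, Lemma \ref{age} gives $\Age(Y)\geq(1-jt)\dim Y$ for every stable $Y\subset\fn_j$. Apply this to $Y$, to its orthogonal complement in $\fn_j$, and to the other graded pieces. Comparison with \eqref{upper} shows that all these inequalities are equalities. This proves (b), and shows that every $\lambda_k(\alpha)$ is less than $1$.

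If $i\in D(u_k)$, then $\alpha=u_k^{-1}\alpha_i$ lies in $\Psi$, and $\lambda_k(\alpha)=1-a_i(\mu_k)$, also for $i=0$. This proves (a).
\end{proof}

To a Levi solution we attach a maximal torus $A$ of the centralizer of $\{g_1,\dots,g_n\}$ in $K$, chosen to contain $e(\mathbb Rx_P)$. Thus $1\leq\dim A\leq\ell$. For $\nu\in\Al$, let $E(\nu)\subset\fh_{\mathbb R}$ be the linear subspace parallel to the smallest face of $\Al$ containing $\nu$, so that
\begin{equation}\label{face}
\dim E(\nu)=\#\{i:a_i(\nu)>0\}-1 .
\end{equation}

\begin{proposition}\label{deform}
Let $(g_k)$ be a Levi solution at $\mu$. There is a subspace of $\bigoplus_kE(\mu_k)$, of codimension at most $\dim A-1$, each of whose elements $\eta$ satisfies $\mu+\epsilon\eta\in\Rg$ for all real $\epsilon$ near $0$.
\end{proposition}

\begin{proof}
Let $M$ be the centralizer of $A$ in $K$. It is a connected subgroup of $K_P$ containing all the $g_k$. Put $\fa=\sqrt{-1}\Lie A$ and $\fm=\sqrt{-1}\Lie M$. By maximality of $A$, the subspace of $\fm$ fixed by the $g_k$ is $\fa$. In particular $\fa$ is the central part of $\fm$, and Lemma \ref{subm} applies to $M$.

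Write $g_k=l_ke(u_k^{-1}\mu_k)l_k^{-1}$ with $l_k\in K_P$. For $\eta_k\in E(\mu_k)$, put $\xi_k=\Ad(l_k)u_k^{-1}\eta_k$. Then
$$g_ke(\epsilon\xi_k)=l_k\,e\bigl(u_k^{-1}(\mu_k+\epsilon\eta_k)\bigr)\,l_k^{-1}.$$
A root taking an integer value at $\mu_k$ vanishes on $E(\mu_k)$. Hence $\xi_k$ commutes with every vector of $\fg$ fixed by $g_k$. In particular $\xi_k\in\fm$.

We impose the condition that the orthogonal projection of $\sum_k\xi_k$ to $\fa$ be a multiple $cx_P$ of $x_P$. This amounts to $\dim A-1$ linear conditions on $\eta$. Pairing with $x_P$ gives
$$c\,\langle x_P,x_P\rangle=\sum_k\langle x_P,u_k^{-1}\eta_k\rangle,$$
so that $t(\mu+\epsilon\eta)=t(\mu)+\epsilon c$. For $h\in M^n$, consider
$$f_\epsilon(h)=\Bigl(\prod_kh_k\,g_ke(\epsilon\xi_k)\,h_k^{-1}\Bigr)\,e\bigl(-(t(\mu)+\epsilon c)x_P\bigr).$$
By our condition, its image in the torus $M/[M,M]$ is trivial. So $f_\epsilon$ maps $M^n$ to $[M,M]$. We have $f_0(1)=1$, and $f_0$ is a submersion at $1$. By the implicit function theorem, $f_\epsilon(h)=1$ has a solution for every small $\epsilon$. This gives a Levi solution at $\mu+\epsilon\eta\in\Al^n$.
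\end{proof}

\begin{proposition}\label{key}
There is a Levi solution at a point $\mu$ with $t(\mu)>0$ such that
$$\sum_k\dim E(\mu_k)\leq\dim A-1 .$$
\end{proposition}

\begin{proof}
Among the points of $\Rg$ at which $t$ is largest, choose $\mu$ of largest norm. By Lemma \ref{start}, $t(\mu)>0$. The point $\mu$ is not the midpoint of two distinct points of $\Rg$. So, for any Levi solution at $\mu$, the subspace in Proposition \ref{deform} is zero.
\end{proof}

\section{Determination of the polytope by faces of dimension less than the rank}

We prove Theorem \ref{first}, except for its last assertion, which is proved in Section \ref{optimal}.

\begin{proof}[Proof of Theorem \ref{first}]
At the point given by Proposition \ref{key}, we have $|D(u_k)|-1\leq\dim E(\mu_k)$, by Proposition \ref{balance}(a) and \eqref{face}. Summing over $k$ gives \eqref{rank}. The equivalence of (a) and (b) now follows from Theorem \ref{BK}. Clearly (a) implies (c).

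Assume (c), and take $(P;u_1,\dots,u_n;d)\in\Fc_n$. Let $F_k$ be the face with vertices $v_i$, $i\in D(u_k)$. By \eqref{rank} and (c), there is $\nu\in\Cn$ with $\nu_k\in\operatorname{conv}(W_{F_k}\mu_k)$ for all $k$. The group $W_{F_k}$ is generated by the $s_i$ with $i\notin D(u_k)$, and $\mu_k$ is dominant for it. Hence $\mu_k-\nu_k$ is a non-negative combination of the $\alpha_i^\vee$ with $i\notin D(u_k)$. The weight $u_k\omega_P$ is non-positive on these coroots. Therefore
$$\sum_k\omega_P(u_k^{-1}\mu_k)\leq\sum_k\omega_P(u_k^{-1}\nu_k)\leq d,$$
and (a) follows from Theorem \ref{BK}.
\end{proof}

The members of $\Fc_n$ with $d=0$ index the regular facets of the additive eigencone \cite{BK1,R1}. For them the same method gives the following.

\begin{proposition}\label{additive}
If $(P;u_1,\dots,u_n;0)\in\Fc_n$, then $\sum_k|D(u_k)\setminus\{0\}|\leq\ell$. In particular, at most $\ell$ of the classes $\sigma^P_{u_k}$ differ from $1$.
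\end{proposition}

\begin{proof}
Here $0\in\Pi$. By Lemma \ref{start}, for some $\delta<1$ the compact set $\Rg\cap\{\sum_k\theta(\mu_k)=\delta\}$ contains a point with $t>0$. Choose $\mu$ in this set as in the proof of Proposition \ref{key}. There is now one more linear condition on $\eta$, so Proposition \ref{deform} gives $\sum_k\dim E(\mu_k)\leq\dim A\leq\ell$. Since $a_0(\mu_k)>0$ for all $k$, Proposition \ref{balance}(a) and \eqref{face} give $|D(u_k)\setminus\{0\}|\leq\dim E(\mu_k)$.
\end{proof}

\section{Reduction to $2\ell-1$ factors}

Keep the notation of Section \ref{beyond}. Fix a Levi solution at a point $\mu$ with $t=t(\mu)>0$, and put
$$\Sigma=\{k:\ \mu_k=v_i\text{ for some $i$ with }n_i\geq2\},\qquad s=|\Sigma| .$$

\begin{proposition}\label{count}
We have $\dim A+s\leq2\ell$.
\end{proposition}

In type $A_\ell$ we have $s=0$. We treat the other types in turn, using Proposition \ref{balance}(b) throughout.

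\subsection{Types $B$, $C$ and $D$}
Let $V$ be the standard representation, of dimension $N$. Thus $\fg=\Lambda^2V$ in the orthogonal case and $\fg=S^2V$ in the symplectic case. For $k\in\Sigma$, the element $g_k$ acts on $V$ as a non-scalar involution. The eigenvalues of $x_P$ on $V$ are $\pm c$ and possibly $0$, where $c$ is $1$ or $1/2$. Let $V_-$ and $V_0$ be the eigenspaces for $-c$ and $0$, and put $\tau=ct$.

Decompose $V$ into weight spaces for $A$:
$$V=Y_0\oplus\bigoplus_{a=1}^p(Y_a\oplus Y_a^*),\qquad Y_0=V^A\subset V_0 .$$
We label them so that $Y_1\subset V_-$ and each $Y_a$ lies in $V_-$ or in $V_0$. All of them are stable, and $\dim A\leq p$. Put $y_a=\dim Y_a$.

Assign to each $k\in\Sigma$ an index $a$ as follows. If $g_k$ is not scalar on $Y_1$, take $a=1$. If it acts on $Y_1$ by a sign $\varepsilon$, choose $a\neq1$ such that $-\varepsilon$ is an eigenvalue of $g_k$ on $Y_a$. Let $s_a$ be the number of $k$ with index $a$, so that $s=s_0+\dots+s_p$.

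\emph{The indices $a\geq2$.} The space $Y_1\otimes Y_a$ is a stable subspace of some $\fn_j$. Each $g_k$ of index $a$ has age at least $y_1/2$ on it. So $s_ay_1/2<y_1y_a$, that is,
\begin{equation}\label{sa}
s_a+1\leq2y_a .
\end{equation}

\emph{The index $1$.} By Lemma \ref{age}, there are integers $\delta_\pm\geq0$ with
$$\Age(S^2Y_1)=(1-2\tau)\binom{y_1+1}2+\delta_+,\qquad \Age(\Lambda^2Y_1)=(1-2\tau)\binom{y_1}2+\delta_- .$$
By Proposition \ref{balance}(b), $\delta_-=0$ in the orthogonal case and $\delta_+=0$ in the symplectic case. Subtracting the two equations gives
\begin{equation}\label{squares}
0\leq\sum_k\age(g_k^2|Y_1)=(1-2\tau)y_1+\delta_+-\delta_- .
\end{equation}
So $\delta_-\leq y_1-1$ in the symplectic case. If $y_1=1$, then $s_1=0$. If $y_1\geq2$, each $g_k$ of index $1$ has age at least $(y_1-1)/2$ on $\Lambda^2Y_1$, and so
$$s_1(y_1-1)/2<\binom{y_1}2+\delta_- .$$
This gives $s_1\leq y_1-1$ in the orthogonal case and $s_1\leq y_1+1$ in the symplectic case. For every $y_1\geq1$ we conclude that
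\begin{equation}\label{s1}
s_1+1\leq2y_1-1\quad\text{(orthogonal)},\qquad s_1+1\leq2y_1\quad\text{(symplectic)}.
\end{equation}

\emph{The index $0$.} We claim that
\begin{equation}\label{s0}
s_0\leq y_0 .
\end{equation}
We know that $\Age(Y_1\otimes Y_0)=(1-\tau)y_0y_1$. In the symplectic case, the eigenspaces of an involution on $Y_0$ have even dimension. So each $g_k$ of index $0$ has age at least $y_1$ on $Y_1\otimes Y_0$, and \eqref{s0} follows.

In the orthogonal case, the spectrum of every $g_k$ on $Y_0$ is invariant under inversion. Since $\{x+y\}+\{x-y\}\geq\{2x\}$, we get, for all $k$,
$$\age(g_k|Y_1\otimes Y_0)\geq\frac{y_0}2\age(g_k^2|Y_1).$$
For $k$ of index $0$, the right side vanishes and the left side is at least $y_1/2$. Summing over all $k$ and using \eqref{squares} with $\delta_-=0$, we obtain
$$(1-\tau)y_0y_1\geq\frac{s_0y_1}2+\frac{y_0}2(1-2\tau)y_1 .$$
This is \eqref{s0}.

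Adding \eqref{sa}, \eqref{s1} and \eqref{s0} gives $p+s\leq N-1$ in the orthogonal case and $p+s\leq N$ in the symplectic case. In both cases $\dim A+s\leq2\ell$.

\subsection{Type $E$}\label{typeE}
Write $\age_j(g)=\age(g|\fn_j)$, and put
$$\kappa_k=\frac{\sum_jj^2\age_j(g_k)}{\sum_jj^2\dim\fn_j}.$$
Thus $\kappa_k$ is the average of the exponents $\{-(u_k\alpha)(\mu_k)\}$, $\alpha\in\Psi$, with weights $\alpha(x_P)^2$. Proposition \ref{balance}(b) gives $\sum_k\kappa_k<1$.

For a root subsystem $R'\subset R$, let $g^*(R')$ be the largest dual Coxeter number of a component of $R'$. We have $\sum_{\alpha\in R}\alpha(\xi)^2=2g^*(R)\langle\xi,\xi\rangle$ for $\xi\in\fh_{\mathbb R}$; see \cite[\S3]{BK2}. Applying the same identity to the components of $R'$ gives, for $\xi\neq0$,
\begin{equation}\label{share}
\frac{\sum_{\alpha\in R'}\alpha(\xi)^2}{\sum_{\alpha\in R}\alpha(\xi)^2}\leq\frac{g^*(R')}{g^*(R)} .
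\end{equation}
Equality holds if $R'$ is irreducible of rank $\ell$ and contains a long root.

Let $R_i$ be the set of roots that are integral at $v_i$. Its diagram is the extended Dynkin diagram with the node $i$ removed. If $\mu_k=v_i$, each $\alpha\in\Psi$ with $u_k\alpha\notin R_i$ has exponent at least $1/n_i$. Taking $\xi=u_kx_P$ in \eqref{share}, we get
\begin{equation}\label{cost}
\kappa_k\geq\frac1{n_i}\Bigl(1-\frac{g^*(R_i)}{g^*(R)}\Bigr).
\end{equation}
So far the type has played no role. The following table lists the largest $g^*(R_i)$ for each value of $n_i$, and the resulting bound for $k\in\Sigma$.
$$\begin{array}{c|c|ccccc|c}
R&g^*(R)&n_i=2&3&4&5&6&\kappa_k\geq\\ \hline
E_6&12&6&3&&&&1/4\\
E_7&18&10&6&4&&&7/36\\
E_8&30&18&12&8&5&6&2/15
\end{array}$$
Hence $s\leq3$, $5$, $7$ respectively. In each case $s\leq\ell$, which suffices.

\subsection{Type $F_4$}
Here $g^*(R)=9$ and $(n_1,\dots,n_4)=(2,3,4,2)$. The systems $R_1,\dots,R_4$ have types $A_1+C_3$, $2A_2$, $A_3+A_1$ and $B_4$. Let $s'$ be the number of $k$ with $\mu_k=v_4$, and put $s''=s-s'$.

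By \eqref{cost}, $\kappa_k\geq2/9$ at $v_1$ and $v_2$, and $\kappa_k\geq1/9$ at $v_4$. The roots with $\alpha(v_3)\in\frac12\mathbb Z$ form a system of type $B_4$. So at $v_3$, by \eqref{share}, the exponents $1/4$ and $3/4$ together carry the fraction $2/9$ of the weight, and the exponent $1/2$ carries at least $7/9-4/9$. Thus $\kappa_k\geq\frac14\cdot\frac29+\frac12\cdot\frac39=\frac29$ at $v_3$ as well. Therefore
\begin{equation}\label{F4}
s'+2s''\leq8 .
\end{equation}

Suppose that $\dim A=4$. After conjugating in $K_P$ we have $A=T$, so that $g_k\in T$ and every root space is stable. We can then repeat the argument of \S\ref{typeE} with the short roots alone. They form a system of type $D_4$, with $g^*=6$, which meets $R_1,\dots,R_4$ in systems of types $A_3$, $A_2$, $A_1$ and $4A_1$. The bounds \eqref{cost} become $1/6$, $1/6$, $1/6$ and $1/3$. So $2s'+s''\leq5$. With \eqref{F4} this gives $3s\leq13$, and hence $s\leq4$.

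Suppose that $\dim A\leq3$. It suffices to show that $s'\leq3$, since then \eqref{F4} gives $s\leq5$. In the coordinates of \cite{Bo}, the short roots fall into three frames of eight roots, permuted by $W$. One consists of the $\pm\epsilon_i$. The other two consist of the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$ of each parity. A $W$-conjugate of $e(v_4)$ acts by $-1$ on the root spaces of two frames, and trivially on all other root spaces. There are four cases.

(1) $x_P=(1,1,0,0)$. The dimensions of $\fn_1,\fn_2$ are $14,1$. The roots of degree one form seven pairs with sum $\theta$, so $\age_1-7\age_2\geq0$ on $K_P$. The sum of this function over the $g_k$ is $14(1-t)-7(1-2t)=7$. Each frame has two roots of degree one, so the function equals $2$ when $\mu_k=v_4$. Thus $2s'\leq7$.

(2) $x_P=(2,1,1,0)$. The dimensions of $\fn_1,\fn_2,\fn_3$ are $12,6,2$. The roots of degree one are the twelve differences of a root of degree three and a root of degree two. So $\age_1+2\age_2-6\age_3\geq0$ on $K_P$. The sum of this function over the $g_k$ is $12$. Each frame has two, one and zero roots of degrees one, two and three, so the function equals $4$ when $\mu_k=v_4$. Thus $4s'\leq12$.

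(3) $x_P=(3,1,1,1)$. There are two roots of degree three, and they lie in two different frames. Thus $s'/2\leq\Age(\fn_3)<2$.

(4) $x_P=(2,0,0,0)$. There are eight roots of degree one, four in each of two frames. Thus $2s'\leq\Age(\fn_1)<8$.

In each case $s'\leq3$.

\subsection{Type $G_2$}
The set $\Psi$ contains the three short positive roots. A $W$-conjugate of $e(v_1)$ has exponent at least $1/3$ on each of the corresponding root spaces of $\fn$. A $W$-conjugate of $e(v_2)$ has exponent $1/2$ on two of them. If $x_P=x_1$, these root spaces span $\fn_1\oplus\fn_2$. If $\dim A=2$, we may assume as above that each of them is stable. In both cases Proposition \ref{balance}(b) gives $s<3$, which suffices.

There remains the case $x_P=x_2$ and $\dim A=1$. The dimensions of $\fn_1,\fn_2$ are $4,1$. For $k\in\Sigma$ we have $\age_2(g_k)\in\{0,1/2\}$. The value $1/2$ occurs at most once, since $\Age(\fn_2)<1$. As in case (1) above, $\age_1-2\age_2\geq0$ on $K_P$, and its sum over the $g_k$ is $2$. It is at least $1$ when $k\in\Sigma$ and $\age_2(g_k)=0$. Indeed it is then an integer, and it is nonzero because the roots of degree one generate the root lattice and $g_k\notin Z$. Hence $s\leq3$.

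If $x_P=x_2$, the short root $\alpha_1$ does not lie in $\Psi$, so the first paragraph applies as it stands only to $x_P=x_1$. We complete the case $x_P=x_2$, $\dim A=2$ as follows, with $g_k\in T$. The short roots of $\Psi$ are $\gamma=\alpha_1+\alpha_2$ and $\gamma'=2\alpha_1+\alpha_2$, and $\gamma+\gamma'=\theta$. Let $Y=\fg_{-\gamma}\oplus\fg_{-\gamma'}$, a stable subspace. The numbers $\age(g_k|Y)-\age_2(g_k)$ are non-negative integers with sum $2(1-t)-(1-2t)=1$. Since $\gamma$ and $\gamma'$ generate the root lattice, this number is nonzero when $k\in\Sigma$ and $\age_2(g_k)=0$. So there is at most one such $k$. There is also at most one $k\in\Sigma$ with $\age_2(g_k)=1/2$. Hence $s\leq2$. This completes the proof of Proposition \ref{count}. \qed

\subsection{Proof of Theorem \ref{second}, apart from the lower bounds}
Take a member of $\Fc_n$ and a Levi solution as in Proposition \ref{key}. If $\mu_k=v_i$, then $D(u_k)=\{i\}$ by Proposition \ref{balance}(a). So if $u_k$ is not central, then either $k\in\Sigma$ or $\dim E(\mu_k)\geq1$. The number of non-central entries is therefore at most $s+\dim A-1$. This is at most $2\ell-1$ by Proposition \ref{count}, and at most $\ell-1$ in type $A_\ell$.

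Let $k_1<\dots<k_m$ be the positions of the non-central entries, and suppose that $m\geq1$. By \S\ref{center}, a unique $z\in Z_n$ with $z_{k_2}=\dots=z_{k_m}=1$ turns all the other entries into unit classes. Deleting these leaves a member of $\Fc_m$ with no central entry. The construction is reversible. So $\Fc_n$ has exactly $b_m\binom nm|Z|^{n-m}$ members with $m$ non-central entries.

If $m=0$, a unique $z\in Z_n$ turns the last $n-1$ entries into unit classes. The first entry is then $\pt$, and $d=0$. The point class is central exactly when $x_P=x_i$ with $n_i=1$, which happens for $|Z|-1$ choices of $P$. This gives $(|Z|-1)|Z|^{n-1}$ members.

Parts (a) and (b) now follow from Theorem \ref{BK}, since a unit class contributes the term $\omega_P(w_o\nu_k)$ to \eqref{ineq}. \qed

\section{Optimality of the bounds}\label{optimal}

\begin{proposition}\label{chain}
For every $G$ there is $(P;u_1,\dots,u_\ell;0)\in\Fc_\ell$ with $\sigma^P_{u_j}\neq1$ for all $j$. If $G\neq\SL_3$, it can be chosen so that $|D(u_j)|\geq2$ for all $j<\ell$.
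\end{proposition}

\begin{proof}
Order the simple roots as $\beta_1,\dots,\beta_\ell$ so that every initial segment is connected, and let $P$ correspond to $\beta_1$. Let $\Phi_j$ be the set of positive roots in the span of $\beta_1,\dots,\beta_j$. Let $w_j$ be the longest element of the corresponding Weyl group, which is trivial for $j=0$. The element $r_j=w_jw_{j-1}$ makes negative exactly the positive roots in $\Phi_j\setminus\Phi_{j-1}$. Let $u_j\in W^P$ represent $w_or_jW_P$.

The sets
$$\{\alpha\in\Psi:w_or_j\alpha\in R^+\}=\Psi\cap(\Phi_j\setminus\Phi_{j-1})$$
partition $\Psi$. The $j$-th one contains the highest root of $\Phi_j$, so $\sigma_{u_j}^P\neq1$. Since $W_P$ preserves $\Psi$ and $x_P$, we also get
$$\sum_j\ \sum_{\alpha\in\Psi,\ u_j\alpha\in R^+}\alpha(x_P)=\sum_{\alpha\in\Psi}\alpha(x_P).$$
This is the condition under which the deformed invariant of degree zero equals the ordinary intersection number \cite[\S3]{BK2}.

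Let $X_j=\overline{Bw_jP/P}$. It is a flag variety of the Levi subgroup with simple roots $\beta_1,\dots,\beta_j$. The class $\sigma^P_{u_j}$ is that of the opposite Schubert variety of $r_j$, and it restricts to the class of the opposite Schubert variety of $r_j$ in $X_j$. The latter variety is a translate of $X_{j-1}$, because $w_jr_j=w_{j-1}$. Thus $\sigma^P_{u_j}\cap[X_j]=[X_{j-1}]$. Since $X_\ell=G/P$ and $X_0$ is a point, the intersection number is $1$.

For the second assertion we may assume that $\ell\geq2$. Take for $\beta_\ell$ an end node and for $\beta_1$ its neighbor. If $\ell\geq3$, then $\beta_1$ is not an end node. In types $B_2$ and $G_2$, take $\beta_1$ short, so that it is orthogonal to $\theta$.

Let $j<\ell$. As $\sigma^P_{u_j}\neq1$, the set $D(u_j)$ contains a nonzero index. It also contains $0$ provided that $\beta_1$ lies in the support of $\gamma=w_{j-1}w_j\theta$. Now $\gamma$ is a positive root whose support contains $\beta_{j+1},\dots,\beta_\ell$. If $j\geq2$, then $\gamma$ is dominant for $\Phi_{j-1}$, so $\langle\gamma,\beta_1\rangle\geq0$. Since $\beta_1$ is adjacent to $\beta_\ell$, it must lie in the support. If $j=1$ and $\ell\geq3$, it lies in the support because the support is connected. If $j=1$ and $\ell=2$, then $\gamma=\theta$.
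\end{proof}

\begin{proof}[End of the proof of Theorem \ref{first}]
Append unit classes to the tuple of Proposition \ref{chain}. We get a member of $\Fc_n$ with equality in \eqref{rank}. Its inequality cannot be dropped, by Theorem \ref{BK}. This settles (b).

For (c), let $\mu^o$ lie in the relative interior of the corresponding facet. Then $\mu^o$ is interior to $\Al^n$, and near it $\Cn$ is the half-space $t\leq0$. Take $\mu$ close to $\mu^o$ with $t(\mu)>0$, so that $\mu\notin\Cn$. If $\sum_k\dim F_k\leq\ell-2$, there are $k$ and $i\in D(u_k)$ with $v_i\notin F_k$. Then $s_i\in W_{F_k}$, and moving $\mu_k$ towards $s_i\mu_k$ strictly decreases $t$. For $\mu$ close enough to $\mu^o$, a short such move reaches $\Cn$. So $1\in C_{F_1}(\mu_1)\cdots C_{F_n}(\mu_n)$ for all these faces.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{second}]
Proposition \ref{chain} gives $m(G)\geq\ell-1$ for $G\neq\SL_3$.

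In type $B_\ell$, let $G/P$ be the quadric of dimension $2\ell-1$. It is cominuscule, so $\circledast_0$ is the ordinary quantum product \cite[\S3]{BK2}. Its central classes are $1$ and $\pt$. Let $h$ be the hyperplane class and $\sigma$ the class of a maximal linear subspace. The quantum Chevalley formula \cite{FW} gives
$$h^\ell=2\sigma,\qquad h^{2\ell-1}=2\pt+2q,\qquad h^{2\ell}=4qh .$$
Hence
$$\sigma^{2\ell-1}=2^{1-2\ell}(4q)^{\ell-1}h^{2\ell-1}=q^{\ell-1}\pt+q^\ell .$$
So $2\ell-1$ copies of the non-central class $\sigma$, with $d=\ell-1$, form a member of $\Fc_{2\ell-1}$. For $G_2$, members of $\Fc_3$ with no central entry are listed in the next section.
\end{proof}

\section{Example: groups of small rank, for all $n$}

In rank two, Theorem \ref{second} requires only three-point invariants. For the non-cominuscule parabolic subgroups these are tabulated in \cite[\S9]{BK2}. Write $f(n)$ for the number of regular facets of $\Cn$.

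\medskip
{\bf Example 1. $G=\SL_3$ and $\SL_4$.} On projective spaces all classes are central, so $f(n)=2\cdot3^{n-1}$ for $\SL_3$. For $\SL_4$ we have $m(G)=2$. The only non-central classes are the dual classes of codimensions $1$ and $3$ on $\operatorname{Gr}(2,4)$. Thus
$$f(n)=3\cdot4^{n-1}+2\binom n24^{n-2}.$$

\medskip
{\bf Example 2. $G$ of type $B_2$.} On $\mathbb P^3$ the product of any two non-central classes vanishes under $\circledast_0$. So the only tuple with no central entry is $(\pt)$. On the quadric such tuples are $(h,\sigma)$, $(\sigma,h)$ and $(\sigma,\sigma,\sigma)$. Thus
$$f(n)=2^{n-1}\Bigl(1+n+\binom n2+\frac14\binom n3\Bigr).$$

\medskip
{\bf Example 3. $G$ of type $G_2$.} The point classes give $b_1=2$, and Poincar\'e duality gives $b_2=8$. The triples with invariant one and no unit entry all have $\omega_P=\theta$. Up to order, they have codimensions $(3,4,1)$ with $d=1$, or $(3,4,4)$ with $d=2$. So $b_3=9$ and
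$$f(n)=2n+8\binom n2+9\binom n3 .$$
Put $\beta=3\alpha_1+\alpha_2$, and for $\alpha\in R$ let $\alpha^+$ be the dominant root of the same length. For every $n\geq3$, the polytope $\Cn$ is cut out of $\Al^n$ by the following inequalities and their images under permutations of the factors:
\begin{align*}
\alpha(\mu_1)-\alpha(\mu_2)&\leq\sum_{k>2}\alpha^+(\mu_k)\qquad(\alpha\in R),\\
\alpha_2(\mu_1)+\beta(\mu_2)-\beta(\mu_3)&\leq1+\sum_{k>3}\theta(\mu_k),\\
\alpha_2(\mu_1)+\beta(\mu_2)+\beta(\mu_3)&\leq2+\sum_{k>3}\theta(\mu_k).
\end{align*}

For $n=3$, Examples 2 and 3 give $29$ and $39$ regular facets. With the nine walls of $\Al^3$ added, these agree with the totals $38$ and $48$ computed in \cite{R2}.

\end{document}
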